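\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Tame inverse mapping theorems in rank two]
{Tame inverse mapping theorems:\\ rank two segments instead of the convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

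\begin{document}

\begin{abstract}
For tame mappings, the convex hull in the inverse mapping theorems of Clarke and of Fukui, Kurdyka and Paunescu can be replaced by the segments joining Jacobi matrices whose difference is close to having rank at most two. No Lipschitz bound is needed. The inverse is local in general and global on $\RR^n$, and we obtain its optimal Lipschitz constant. We also give necessary and sufficient conditions. For a given mapping the condition is on rotation numbers in codimension two, and for a given set of matrices it is on piecewise linear test mappings. Both the rank and the tameness assumption are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ mapping is invertible near every point where its Jacobi matrix is invertible. F.~H.~Clarke \cite{Clarke} extended this to Lipschitz germs, using the convex hull of all limits of Jacobi matrices. T.~Fukui, K.~Kurdyka and L.~Paunescu \cite{FKP} removed the Lipschitz assumption for tame mappings, such as subanalytic mappings and those definable in an o-minimal structure. They proved that a continuous tame mapping on a convex domain expands distances by the factor $\delta$ if the convex hull of its Jacobi matrices stays at distance $\delta$ from the singular matrices. They also tried a homotopy condition in place of convexity, and found that the natural one works in the plane and fails in $\RR^3$.

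In this paper we determine how much of the convexity is needed for tame mappings between spaces of equal dimension. For Lipschitz germs our first result reads as follows. A tame germ is invertible if there is no singular matrix on any segment $[A,B]$ such that $A$ and $B$ are limits of Jacobi matrices and $\rank(A-B)\le2$. Unlike Clarke's theorem, this is false for general Lipschitz germs in dimension three.

Section \ref{S:Results} contains the statements. Theorem \ref{THM1} is the rank two theorem for continuous tame mappings. Theorem \ref{THM2} gives a necessary and sufficient condition in the same generality, and so provides a homotopy criterion valid in all dimensions. Theorem \ref{THM3} characterizes the open sets of matrices which force local invertibility of Lipschitz tame mappings. The conclusions of these theorems are local, and global when the domain is $\RR^n$. For global injectivity on all convex domains the convex hull cannot be avoided (Proposition \ref{PropHull}), but it may touch the singular matrices (Theorem \ref{THM4}). The section ends with examples which rule out several further improvements.

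Section \ref{S:Prelim} collects facts on the local index, and Section \ref{S:Key} contains the o-minimal lemmas. Theorem \ref{THM1} is proved in Section \ref{S:Proof1}, and Theorems \ref{THM2} and \ref{THM3} in Section \ref{S:Proof23}. Section \ref{S:Convex} deals with convex domains.

The closest earlier result without convexity is due to Kovalev and Onninen \cite{KO}; see also \cite{KOR}. They show that a nonconstant $W^{1,n}$ mapping with suitably integrable distortion is a local homeomorphism if the angle between $v$ and $df(x)v$ stays away from $\pi$. This is a star-shapedness condition on the whole set of Jacobi matrices. Our Lemma \ref{LemStar} is a tame counterpart of it and uses their homotopy. The characterization of local homeomorphisms by the index is well known, see \cite{Gowda}. Dinh and Pham \cite{DP} characterized open definable mappings, and Ouyang and Milzarek \cite{OM} computed the index for definable subdifferentials. For piecewise affine mappings, criteria involving faces of codimension two go back to Kuhn and L\"owen \cite{KL}; see also Scholtes \cite{Scholtes}.

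\section{Preliminaries}\label{S:Prelim}

\subsection{Notations}
Throughout, $n\ge2$. The space of $n\times n$ matrices carries the Euclidean operator norm. We write $\Sigma$ for the set of singular matrices and $M_2$ for the set of matrices of rank at most two. We put
$$\nu(A)=\dist(A,\Sigma)=\min_{|v|=1}|Av|,\qquad \nu(K)=\inf_{A\in K}\nu(A).$$

Fix an o-minimal structure on the real field. A mapping defined on an open set $U\subset\RR^n$, or a subset of $U$, is {\bf tame} if its restriction to every closed ball in $U$ is definable. This includes definable mappings and, for the structure of globally subanalytic sets, continuous subanalytic mappings. In local arguments we take $U$ to be a ball and all data to be definable.

Let $f:U\to\RR^n$ be continuous and tame. We denote by $R(f)$ the open dense set of points near which $f$ is $C^1$, and by $S(f)$ its complement. We put
$$\cD(f,V)=\{df(x):x\in V\cap R(f)\},\qquad \cD(f)=\cD(f,U),$$
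and write $\co(f)$ for the convex hull of $\cD(f)$. The {\bf branch set} $Z(f)$ is the closed tame set of points near which $f$ is not injective. By invariance of domain, $f$ is a local homeomorphism outside $Z(f)$.

\subsection{Definable sets}
We use monotonicity, curve selection, $C^1$ cell decomposition and dimension theory as in \cite{DM}. In particular, a closed definable set of dimension at most $n-2$ does not disconnect a domain in $\RR^n$.

Let $c(r)\ne0$ be a definable curve tending to $0$ as $r\to0^+$. Its components are monotone for small $r$, and $c'/|c'|$ has a limit. Hence
\begin{equation}\label{curve}
\int_0^r|c'|\le\sqrt n\,|c(r)|\quad\text{for small }r,\qquad
\lim_{r\to0}\frac{c'}{|c'|}=\lim_{r\to0}\frac{c}{|c|}.
\end{equation}

We also use the stratification theorem \cite[4.8]{DM}. Every definable set has a finite partition into definable $C^1$ manifolds satisfying Whitney's condition (a): if $p_k\in X'$ tend to $p\in X$, where $X$ and $X'$ are strata, and $T_{p_k}X'\to P$, then $T_pX\subset P$.

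\subsection{The local index}
Let $f$ be continuous and definable, with discrete fibres. Take a ball $W$ centred at $a$ whose closure meets $f^{-1}(f(a))$ only at $a$. The {\bf index} $\ind(f,a)$ is the Brouwer degree $\deg(f,W,f(a))$. If $Y$ is an open ball centred at $f(a)$ and disjoint from $f(\partial W)$, then
\begin{equation}\label{sum}
\ind(f,a)=\sum_{x\in W\cap f^{-1}(y)}\ind(f,x)\qquad\text{for all }y\in Y.
\end{equation}
Outside $Z(f)$ the index is $\pm1$ and locally constant. At a point of $R(f)$ where $df$ is invertible, it is the sign of $\det df$.

\begin{lem}\label{LemIndex}
{\rm(a)} If $\ind(f,a)=1$ and $\ind(f,x)\ge1$ for all $x$ near $a$, then $a\notin Z(f)$.

{\rm(b)} If $\det df>0$ on $R(f)$, then the index is everywhere positive, $f$ is open, and $Z(f)=\{x:\ind(f,x)\ge2\}$.
\end{lem}
\begin{proof}
Part (a) follows from \eqref{sum}. In (b), the set $f(W)\cap Y$ has nonempty interior, so it contains a point $y\notin f(S(f))$. Then \eqref{sum} gives $\ind(f,a)\ge1$, and hence $Y\subset f(W)$. The last assertion follows from (a).
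\end{proof}

The next lemma is a classical covering argument, compare \cite{CH}.

\begin{lem}\label{LemPure}
If $Z(f)\ne\emptyset$, then $\dim Z(f)\ge n-2$.
\end{lem}
\begin{proof}
Suppose that $\dim Z(f)\le n-3$. For $a\in U$ take $W$ and $Y$ as above, and let $V$ be the component of $W\cap f^{-1}(Y)$ containing $a$. The mapping $f:V\to Y$ is proper. So $N=f(V\cap Z(f))$ is closed in $Y$, and both $N$ and $V\cap f^{-1}(N)$ have dimension at most $n-3$. Thus $V'=V\setminus f^{-1}(N)$ is connected, and $f:V'\to Y\setminus N$ is a covering.

The set $Y\setminus N$ is simply connected. Indeed, the lines joining $N$ to a given polygonal loop in $Y\setminus N$ fill a set of dimension at most $n-1$. The cone over the loop from a point of $Y$ outside this set avoids $N$.

Hence $f:V'\to Y\setminus N$ is bijective, and $f(V)=Y$ by properness. Since $a$ is arbitrary and $W$ is arbitrarily small, $f$ is open. If two points of $V$ had the same image, then the images of disjoint neighbourhoods of them would share a point outside $N$. This contradicts the injectivity on $V'$. So $Z(f)=\emptyset$.
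\end{proof}

\section{Results and Examples}\label{S:Results}

We start from the main theorem of \cite{FKP}, stated here for equal dimensions. References to \cite{FKP} follow the numbering of the arXiv version.

\begin{thm}[{\cite[Theorem 3.2]{FKP}}]\label{THMFKP}
Let $U\subset\RR^n$ be open and convex, and let $f:U\to\RR^n$ be continuous and tame. If $\nu(\co(f))\ge\delta>0$, then for all $x,x'\in U$
\begin{equation}\label{expand}
|f(x')-f(x)|\ge\delta|x'-x|.
\end{equation}
\end{thm}

We say that $f$ satisfies {\bf Condition (R)} at $a$ if there are a neighbourhood $V$ of $a$ and $\varepsilon>0$ such that
$$
\nu([A,B])\ge\varepsilon\quad\text{for all }A,B\in\cD(f,V)\text{ with }\dist(A-B,M_2)<\varepsilon .
$$

\begin{thm}\label{THM1}
Let $U\subset\RR^n$ be open, and let $f:U\to\RR^n$ be continuous and tame with $\nu(\cD(f))\ge\delta>0$. Assume that {\rm(R)} holds at every point outside a tame set $E$ of dimension at most $n-3$. Then $f$ is a local homeomorphism, and every point has a neighbourhood on which \eqref{expand} holds. If $U=\RR^n$, then $f$ is a homeomorphism of $\RR^n$ and \eqref{expand} holds for all $x,x'$.
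\end{thm}

The hypothesis of Theorem \ref{THMFKP} implies (R) everywhere, with $\varepsilon=\delta$. The constant $\nu(\co(f))$ is replaced by $\nu(\cD(f))$, which is the best possible one. For $C^1$ mappings (R) follows from $\nu(\cD(f))>0$. So Theorem \ref{THM1} contains Hadamard's theorem for tame mappings, which Theorem \ref{THMFKP} does not.

\begin{cor}\label{Cor}
Let $f:(\RR^n,0)\to(\RR^n,0)$ be a Lipschitz tame germ, and let $K$ be the set of limits of $df(x)$ as $x\to0$ in $R(f)$. Assume that $[A,B]\cap\Sigma=\emptyset$ for all $A,B\in K$ with $\rank(A-B)\le2$. Then $f$ is a germ of bi-Lipschitz homeomorphism.
\end{cor}

Indeed, by compactness (R) holds at $0$, and hence near $0$. Taking $A=B$ in (R) gives the lower bound on $\nu(df)$.

Condition (R) is only sufficient. We now state an exact condition. Assume that $\nu(\cD(f))>0$. An {\bf edge} of $f$ consists of a point $a$, a subspace $L$ of codimension two and a linear mapping $T:L\to\RR^n$ such that
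$$df(x)^{-1}T\to\id_L\qquad\text{as }x\to a\text{ in }R(f).$$
Then $T$ is injective. Let $\pi$ be the orthogonal projection onto the plane $T(L)^\perp$. The {\bf transverse mapping} of the edge is
$$h(w)=\pi\bigl(f(a+w)-f(a)\bigr),\qquad w\in L^\perp .$$
We identify both planes isometrically with $\CC$.

Suppose that $\det df$ has constant sign. We shall see that, for small $r$, the tangent vector $dh(w)\,iw$ along the circle $|w|=r$ is nonzero and continuous except at finitely many points. At these points its direction jumps by an angle in $(-\pi,\pi)$. Its total rotation, divided by $2\pi$, is an integer independent of $r$. We call it the {\bf rotation number} of the edge. Its sign depends on the identifications.

\begin{thm}\label{THM2}
Let $U\subset\RR^n$ be open and connected, and let $f:U\to\RR^n$ be continuous and tame with $\nu(\cD(f))\ge\delta>0$. Then $f$ is locally injective if and only if $\det df$ has constant sign on $R(f)$ and every edge has rotation number $\pm1$. In this case all the conclusions of Theorem \ref{THM1} hold.
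\end{thm}

If $h$ is $C^1$ off the origin and $\det dh>0$, the rotation number is $1$ plus the class of $dh$ in $\pi_1(\GL_+(2))=\ZZ$. For $n=2$ this is the invariant of \cite[Proposition 7.1]{FKP}. In the counterexample \cite[Example 7.2]{FKP} the class is $2$, and it is lost on passing to $\pi_1(\GL_+(3))=\ZZ/2\ZZ$.

Next we ask which sets of matrices force invertibility. A {\bf fan} is a continuous mapping $P:\RR^n\to\RR^n$ of the following kind. There are a subspace $L$ of codimension two and a subdivision of the plane $L^\perp$ into finitely many closed convex sectors $\sigma_j$ such that $P$ is linear on each $L+\sigma_j$.

\begin{thm}\label{THM3}
For an open set $O\subset\GL(n)$ the following are equivalent:
\begin{itemize}
\item[(i)] every continuous tame mapping $f$ such that $\cD(f)$ lies in a compact subset of $O$ is locally a bi-Lipschitz homeomorphism;
\item[(ii)] every fan whose matrices lie in $O$ is injective.
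\end{itemize}
\end{thm}

\begin{rem}
This also covers criteria of a metric nature. Let $O$ be defined by $\det A>0$ and $\|A\|\,\|A^{-1}\|<2$. The matrices of the transverse mapping $h$ of a fan are diagonal blocks of block triangular matrices in $O$, so they satisfy the same bound. Hence $|\frac{d}{d\theta}\arg h(e^{i\theta})|<2$ and $|\ind(h,0)|<2$. By Lemmas \ref{LemTrans} and \ref{LemIndex} the fan is injective, so (i) holds. Compare the sharp theorem of Kauranen, Luisto and Tengvall \cite{KLT} on mappings of bounded length distortion.
\end{rem}

On a general convex domain, local invertibility does not give global injectivity. The next two statements show how far the convexity assumption can be weakened there. We write $\ri$ for the relative interior.

\begin{thm}\label{THM4}
Let $U\subset\RR^n$ be open and convex, and let $f:U\to\RR^n$ be continuous and tame. If $\ri(\co(f))\cap\Sigma=\emptyset$, then $f$ is injective if and only if its fibres are discrete.
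\end{thm}

This contains \cite[Theorem 3.3]{FKP}. There the convex hull of the Jacobi matrices outside a closed nowhere dense set avoids $\Sigma$, and $f$ is assumed to be injective on that set.

\begin{prop}\label{PropHull}
Let $O$ be an open set of matrices, any two of which are joined by a finite chain in $O$ with consecutive differences of rank at most one (for instance, a connected open set). If the convex hull of $O$ meets $\Sigma$, then there is a noninjective continuous piecewise affine mapping on a convex open set with matrices in $O$.
\end{prop}

\begin{exam}[The gain over convex and star-shaped hulls]
Let $\rho(s)$, $-1\le s\le1$, be a semialgebraic $C^1$ family of rotations of $\RR^3$ about the $x_3$-axis. Assume that it makes one full turn and equals $I$ near $s=\pm1$. Put $f(x)=\rho(x_3/|x|)x$ and $f(0)=0$. Then $df=\rho\cdot(I+N)$, where $N$ is bounded, $N^2=0$, and $N=0$ near the axis. Theorem \ref{THM1} applies with $E=\{0\}$. Along a meridian $df$ traces a loop homotopic to $\rho$, which is not contractible in $\GL_+(3)$. So there is no matrix $B$ such that all segments $[df(x),B]$ avoid $\Sigma$. Neither Theorem \ref{THMFKP} nor \cite{KO} applies at $0$, in any linear coordinates.

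The gain is not only due to $E$. Interpolate $f$ linearly on the cones over a fine triangulation of the sphere with angles bounded below. The resulting matrices are uniformly close to those of $f$, so their convex hull still meets $\Sigma$. Cones with a common ray have close matrices. For two cones without a common ray, the matrices depend on disjoint sets of vertices. After a small generic change of the values at the vertices, all such pairs have an invertible difference. Then Corollary \ref{Cor} applies.
\end{exam}

\begin{exam}[Rank two and equal dimensions are needed]
The mapping $(w,z)\mapsto(w^2/|w|,z)$ on $\CC\times\RR^{n-2}$ is not injective near $0$, and its Jacobian determinant is $2$. The determinant is affine on segments $[A,B]$ with $\rank(A-B)\le1$. So Corollary \ref{Cor} fails with rank one in place of rank two.

The mapping $x\mapsto xx^{t}/|x|$ from $\RR^3$ to symmetric matrices is a smooth homogeneous immersion off the origin, and it is even. So Theorem \ref{THM1} does not extend to targets of larger dimension.
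\end{exam}

\begin{exam}[Tameness is needed]
Let $p:\CC\to\CC$ send $e^{ij\pi/3}$ to $e^{2ij\pi/3}$ and be real linear on the six sectors $\sigma_1,\dots,\sigma_6$ between these rays. Its matrices $p_j$ have determinant $1$, and $p(-w)=p(w)$. For $k\ge0$ put $s_k(z)=\dist(z,2^{-k}\ZZ)$, and define
$$u(t,z)=\min\{s_k(z),\,t-s_k(z)\}\quad\text{for }2^{-k-1}\le t\le2^{-k},\qquad u(0,z)=0.$$
This function is Lipschitz, $u(t,0)=0$, and $|\partial_zu|=1$ almost everywhere. For $w\in\sigma_j$, $|w|<1$ and $z\in\RR$ put
$$f(w,z)=\Bigl(p(w),\ z+\tfrac j{12}\,u\bigl(\dist(w,\partial\sigma_j),z\bigr)\Bigr).$$
Then $f$ is Lipschitz and $f(w,0)=f(-w,0)$. Its Jacobi matrices and their limits form a compact set $K$ of matrices of the form
$$\begin{pmatrix}p_j&0\\ *&1\pm j/12\end{pmatrix}.$$

Take $A,B\in K$ with indices $i,j$. If $\det(p_i-p_j)\ne0$, then $i\ne j$ and $A-B$ has rank three. Otherwise $\det=1$ on $[p_i,p_j]$, so $[A,B]$ avoids $\Sigma$. Thus Corollary \ref{Cor} is false for general Lipschitz germs. So is Theorem \ref{THM3}: any two matrices of a fan differ by an element of $M_2$, so by Theorem \ref{THM1} a small neighbourhood of $K$ satisfies (ii).
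\end{exam}

\begin{exam}[Fans do not suffice for unbounded sets]
For $w=re^{i\theta}$ with $r<1$, and $z\in\CC\times\RR$, put
$$H(w)=r^{1/2}(e^{2i\theta},e^{i\theta},1),\qquad f(w,z)=H(w)+(0,z)\in\CC\times\CC\times\RR .$$
This semialgebraic mapping in dimension five is not injective near $0$, and $df^{-1}$ is bounded. We show that, for small $\varepsilon$, every fan with matrices within $\varepsilon$ of $\cD(f)$ is injective.

First, there is a constant $C$ such that
\begin{equation}\label{elliptic}
\|A-B\|\le C\,\|(A-B)|_\Pi\|\quad\text{for all }A,B\in\cD(f)\text{ and all hyperplanes }\Pi.
\end{equation}
Indeed, $\Pi$ contains a unit vector of the $w$-plane, and by rotational symmetry we may take it to be $1$. Put $s=r^{-1/2}$ and $t=\cos\theta$. The components of the derivative of $H$ in this direction are
$$c_k=se^{ik\theta}(\tfrac12\cos\theta-ik\sin\theta),\qquad k=0,1,2.$$
They satisfy
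$$\frac{c_0}{\re c_1}=\frac t{2-t^2},\qquad s\cos\theta=2c_0,\qquad 2s\sin\theta=\im c_2-6t\im c_1 .$$
The first equation gives $t$ as a smooth function of $c_0/\re c_1\in[-1,1]$. The values $(c_k)$ lie in the convex cone where $|c_0|$ and $|\im c_1|$ are at most $\re c_1$. On this cone $t\im c_1$ has bounded gradient. So $se^{i\theta}$ is a Lipschitz function of $(c_k)$. Finally $dH$ is a smooth function of $se^{i\theta}$, homogeneous of degree one, and hence Lipschitz. This proves \eqref{elliptic}.

Now take a fan with matrices within $\varepsilon$ of $\cD(f)$. Let $A_\varphi$ be its matrix in the direction $e_\varphi\in L^\perp$. Let $\omega$ be the diameter of the set of these matrices over an arc of length $1/(2C)$. For $\varphi,\psi$ in this arc,
$$(A_\varphi-A_\psi)e_\varphi=\int_\psi^\varphi(A_\tau-A_\psi)\,\frac{de_\tau}{d\tau}\,d\tau .$$
So \eqref{elliptic} with $\Pi=L+\RR e_\varphi$ gives $\omega\le\omega/2+2(C+1)\varepsilon$. Hence all matrices of the fan lie within $O(\varepsilon)$ of one matrix of $\cD(f)$. For small $\varepsilon$ the fan is injective by Theorem \ref{THMFKP}.
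\end{exam}

\section{O-minimal key lemmas}\label{S:Key}

The first two lemmas extend \cite[Lemma 4.3]{FKP} from segments to definable families. Statements of this kind are standard, compare \cite[Lemma 3.2]{DP}. Below, a property holds at a {\bf generic} point of a definable set if it holds outside a definable subset of smaller dimension.

\begin{lem}\label{LemConv}
Let $\Omega\subset\RR^d$ be open, let $g:\Omega\times(0,1)\to\RR^n$ be definable, and assume that $g(z,t)\to g_0(z)$ as $t\to0$ for every $z$. Then, for generic $z$, the mapping $g_0$ is $C^1$ near $z$, the mapping $g$ is $C^1$ near $(z,t)$ for all small $t$, and $d_zg(z,t)\to dg_0(z)$.
\end{lem}
\begin{proof}
The set $N$ of points near which $g$ is not $C^1$ has dimension at most $d$. So its fibre over a generic $z$ is finite, and the first two assertions follow.

For the third we may assume that $g$ is real valued. By monotonicity, $\lambda(z)=\lim_{t\to0}\partial_ig(z,t)$ exists in $[-\infty,\infty]$. Suppose that $\lambda>\partial_ig_0$ on an open set. There we can choose positive definable functions $c$ and $\tau$ such that, for $t<\tau(z)$,
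$$(z,t)\notin N\quad\text{and}\quad\partial_ig(z,t)>\partial_ig_0(z)+c(z).$$
These functions are generically continuous, so on some ball they are bounded below by positive constants. We integrate the inequality along a segment of this ball in the $i$-th direction and let $t\to0$. This gives a contradiction. The case $\lambda<\partial_ig_0$ is symmetric.
\end{proof}

In the rest of this section $f:U\to\RR^n$ is continuous and definable.

\begin{lem}\label{LemTang}
Let $\Omega\subset\RR^d$ be open and let $\varphi:\Omega\to U$ be definable and $C^1$. For generic $z$, the mapping $f\circ\varphi$ is $C^1$ near $z$, and there are points $x_k\in R(f)$ such that
$$x_k\to\varphi(z),\qquad df(x_k)\,d\varphi(z)\to d(f\circ\varphi)(z).$$
\end{lem}
\begin{proof}
The set of $(z,t,u)\in\Omega\times(0,1)\times\RR^n$ with $\varphi(z)+tu\in S(f)$ has dimension at most $d+n$. Choose $u$ whose fibre has dimension at most $d$. Then, for generic $z$, we have $\varphi(z)+tu\in R(f)$ for all small $t$. Apply Lemma \ref{LemConv} to $g(z,t)=f(\varphi(z)+tu)$, extended by $0$ where it is not defined.
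\end{proof}

In particular, along any definable curve $\gamma$ we have, with finitely many exceptions,
\begin{equation}\label{speed}
\nu(\cD(f))\,|\gamma'|\le|(f\circ\gamma)'|\le\sup_{A\in\cD(f)}\|A\|\;|\gamma'| .
\end{equation}
So $f$ is locally Lipschitz if $\cD(f)$ is bounded. By curve selection, $f$ has discrete fibres if $\nu(\cD(f))>0$.

\begin{lem}\label{LemWhitney}
Let $Z\subset U$ be a nonempty definable set and let $a$ be a generic point of $Z$. Then $Z$ and $f|_Z$ are $C^1$ near $a$. Moreover $L=T_aZ$ and $T=d(f|_Z)(a)$ have the following properties.
\begin{itemize}
\item[(a)] There are points $x_k\to a$ in $R(f)$ with $df(x_k)|_L\to T$.
\item[(b)] For every $\eta>0$ there is a neighbourhood $V$ of $a$ such that each $A\in\cD(f,V)$ admits a linear mapping $J:L\to\RR^n$ with
$$\|J-\id_L\|<\eta,\qquad\|AJ-T\|<\eta.$$
\item[(c)] Let $x\to a$ in $R(f)$. If $\nu(\cD(f))>0$, then $df(x)^{-1}T\to\id_L$. If $\cD(f)$ is bounded, then $df(x)|_L\to T$.
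\end{itemize}
\end{lem}
\begin{proof}
Take a Whitney stratification of the graph $\Gamma$ of $f$. Decompose $Z$ into $C^1$ cells such that $f$ is $C^1$ on each cell and the graph over each cell lies in one stratum. Near a generic point $a$, the set $Z$ coincides with a cell of top dimension. Lemma \ref{LemTang}, applied to a parametrization of this cell, gives (a).

The strata of dimension $n$ are open in $\Gamma$, and their union is dense. Suppose that $x_k\to a$ in $R(f)$ and that the graphs of $df(x_k)$ converge to an $n$-plane $P$. After moving the points slightly and passing to a subsequence, we may assume that all $(x_k,f(x_k))$ lie in one stratum of dimension $n$. Whitney's condition then shows that $P$ contains the graph of $T$. By compactness of the Grassmannian, the distance from $(v,Tv)$ to the graph of $df(x)$ tends to $0$ as $x\to a$, uniformly for unit $v\in L$.

For $A=df(x)$, define $J$ by letting $(Jv,AJv)$ be the orthogonal projection of $(v,Tv)$ onto the graph of $A$. This gives (b), and (c) follows from (b).
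\end{proof}

When $df$ is unbounded, the subspaces $J(L)$ in (b) really vary with $A$. The proof of Theorem \ref{THM1} handles this by comparing all matrices with a single one, supplied by (a).

\section{Proof of Theorem \ref{THM1}}\label{S:Proof1}

\begin{lem}\label{LemStar}
Let $f:V\to\RR^n$ be continuous and definable. Assume that there are a matrix $B$ and $\varepsilon>0$ such that $\nu([A,B])\ge\varepsilon$ for all $A\in\cD(f,V)$. Then $f$ is locally injective.
\end{lem}
\begin{proof}
The matrix $B$ is invertible, and we may assume that $\det B>0$. The fibres of $f$ are discrete by \eqref{speed}. By Lemma \ref{LemIndex}(a), it is enough to show that the index is $1$ at every point.

Translate the point and its image to $0$. We claim that $(1-s)f(x)+sBx\ne0$ for all $s\in[0,1]$ and all small $x\ne0$. This homotopy then gives $\ind(f,0)=1$.

Suppose that the claim is false. Curve selection gives a definable curve $\gamma(r)\to0$, $\gamma\ne0$, along which $f\circ\gamma$ is a negative multiple of $B\gamma$. Put
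$$p=\frac{(f\circ\gamma)'}{|\gamma'|},\qquad q=\frac{B\gamma'}{|\gamma'|}.$$
By \eqref{curve}, $p/|p|+q/|q|\to0$ as $r\to0$. By Lemma \ref{LemTang}, for small $r$ the vector $p$ is a limit of vectors $A\gamma'/|\gamma'|$ with $A\in\cD(f,V)$. Hence $|(1-s)p+sq|\ge\varepsilon$ for all $s\in[0,1]$. Taking $s=|p|/(|p|+|q|)$, we obtain
$$\varepsilon\le\frac{|p||q|}{|p|+|q|}\,\Bigl|\frac p{|p|}+\frac q{|q|}\Bigr|\le\|B\|\,\Bigl|\frac p{|p|}+\frac q{|q|}\Bigr|\to0,$$
a contradiction.
\end{proof}

The next lemma is the usual path lifting argument of Hadamard and John \cite{John}.

\begin{lem}\label{LemLift}
Let $f:U\to\RR^n$ be a tame local homeomorphism with $\nu(\cD(f))\ge\delta>0$. Then \eqref{expand} holds near every point. If $U=\RR^n$, then $f$ is bijective and \eqref{expand} holds for all $x,x'$.
\end{lem}
\begin{proof}
A local inverse of $f$ on a small ball is definable. Applying \eqref{speed} to the images of segments under it, we see that it is $\delta^{-1}$-Lipschitz. This proves the first assertion.

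Let $U=\RR^n$. The lift of a ray from $f(0)$, starting at $0$, is $\delta^{-1}$-Lipschitz, so it extends over the whole ray. Lifts under a local homeomorphism depend continuously on the path. So they define a continuous $g:\RR^n\to\RR^n$ with $f\circ g=\id$. The image of $g$ is open. It is also closed, being the fixed point set of $g\circ f$. Hence $g=f^{-1}$. It is locally, and therefore globally, $\delta^{-1}$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
By Lemma \ref{LemLift} it is enough to show that $Z(f)=\emptyset$. Suppose not, and restrict to a ball around a point of $Z(f)$. The fibres are discrete, so Lemma \ref{LemPure} shows that $Z=Z(f)\setminus E$ has dimension at least $n-2$. Take $a\in Z$, $L$ and $T$ as in Lemma \ref{LemWhitney}. Let $V$ and $\varepsilon$ be given by (R) at $a$.

By Lemma \ref{LemWhitney}(a) there is $B\in\cD(f,V)$ with $\|B|_L-T\|<\varepsilon/4$. Choose $\eta<1/2$ with $\eta(1+\|B\|)<\varepsilon/4$, and let $V'\subset V$ be given by Lemma \ref{LemWhitney}(b). For $A\in\cD(f,V')$ and the corresponding $J$ we have
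$$(A-B)J=(AJ-T)+(T-B|_L)+B(\id_L-J),$$
so $\|(A-B)J\|<\varepsilon/2$. Since $|Jv|\ge|v|/2$, the subspace $J(L)$ has codimension at most two, and the restriction of $A-B$ to it has norm less than $\varepsilon$. Hence $\dist(A-B,M_2)<\varepsilon$.

Condition (R) now gives $\nu([A,B])\ge\varepsilon$ for all $A\in\cD(f,V')$. By Lemma \ref{LemStar}, $f$ is injective near $a$. This contradicts $a\in Z(f)$.
\end{proof}

\section{Proof of Theorems \ref{THM2}, \ref{THM3}}\label{S:Proof23}

\begin{lem}\label{LemTrans}
Assume that $\nu(\cD(f))>0$ and that $\det df$ has constant sign. Let $h$ be the transverse mapping of an edge $(a,L,T)$. Then, on a neighbourhood of $0$, we have $\nu(\cD(h))>0$ and $\det dh$ has constant sign. Moreover $|\ind(f,a)|=|\ind(h,0)|$.
\end{lem}
\begin{proof}
We may assume that $a=0$ and $f(0)=0$. Write $C=df(x)^{-1}$ in blocks, as a mapping $T(L)\oplus T(L)^\perp\to L\oplus L^\perp$. It is bounded, and $C_{11}\to T^{-1}$ as $x\to0$. The block $\pi\,df(x)|_{L^\perp}$ is the inverse of the Schur complement $C_{22}-C_{21}C_{11}^{-1}C_{12}$. Near $0$ this complement is bounded, and its determinant $\det C/\det C_{11}$ has constant sign. By Lemma \ref{LemTang} and continuity, every Jacobi matrix of $h$ near $0$ is a limit of such blocks. This proves the first assertion. In particular, $0$ is an isolated zero of $h$.

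Write $x=\ell+w\in L\oplus L^\perp$ and $f=(f_1,f_2)\in T(L)\oplus T(L)^\perp$. We claim that the homotopy
$$\bigl((1-s)f_1(x)+sT\ell,\ f_2(x)\bigr),\qquad 0\le s\le1,$$
has no zeros for small $x\ne0$. Otherwise it has zeros along a definable curve $\gamma(r)\to0$, $\gamma\neq0$. Then $f\circ\gamma=T\lambda$ for a curve $\lambda\ne0$ in $L$. By Lemma \ref{LemTang}, $T\lambda'=\lim df(x_k)\gamma'$ for some points $x_k\to\gamma(r)$. Since $df^{-1}$ is bounded, $\gamma'=\lim df(x_k)^{-1}T\lambda'$. The definition of an edge now gives $|\gamma'-\lambda'|=o(|\lambda'|)$ as $r\to0$. By \eqref{curve}, $\gamma=\lambda+o(|\lambda|)$. So the first component of the homotopy along $\gamma$ is $T\lambda+o(|\lambda|)\ne0$, a contradiction.

The further homotopy $\bigl(T\ell,f_2((1-s)\ell+w)\bigr)$ vanishes only when $\ell=0$ and $h(w)=0$. It ends at $(T\ell,h(w))$, whose index is $\pm\ind(h,0)$.
\end{proof}

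We use two classical theorems in the plane. By Sto\"ilow's theorem \cite{Stoilow}, an open continuous mapping with discrete fibres is locally a homeomorphism followed by a holomorphic function. By Hopf's theorem \cite{Hopf}, the tangent of a positively oriented, piecewise regular $C^1$ Jordan curve without cusps has total rotation $2\pi$, corners included.

\begin{lem}\label{LemRot}
Let $h:(\CC,0)\to(\CC,0)$ be continuous and definable, with $\nu(\cD(h))>0$ and $\det dh>0$. For small $r$, the image of the circle $|w|=r$ is a piecewise regular $C^1$ curve without cusps. The total rotation of its tangent is $2\pi\ind(h,0)$.
\end{lem}
\begin{proof}
Near $0$, the set $S(h)\setminus\{0\}$ is a finite union of arcs ending at $0$. By \eqref{curve}, a small circle meets these arcs transversally, in finitely many points. These points are generic points of $S(h)$ in the sense of Lemma \ref{LemWhitney}.

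Let $b$ be one of them, and let $\tau$ be a unit tangent vector of $S(h)$ at $b$. By Lemma \ref{LemWhitney}(c) there is a vector $u_0\ne0$ such that $Cu_0\to\tau$ as $x\to b$, where $C=dh(x)^{-1}$. For $x\ne b$ on the circle, let $e(x)$ be its unit tangent and put $u=dh(x)e(x)$. Then
$$\det C\cdot\det(u_0,u)=\det(Cu_0,e(x))\to\det(\tau,e(b))\ne0 .$$
So $\det(u_0,u)$ has the same sign on both sides of $b$.

The one-sided limits of $u/|u|$ exist by definability. Neither is parallel to $u_0$. Otherwise, since $C$ is bounded, the vector $Cu/|u|$ would tend to a nonzero multiple of $\tau$, although it is parallel to $e(x)$. So both limits lie in the same open half-plane, and there is no cusp.

By Lemma \ref{LemIndex}, $h$ is open and $d=\ind(h,0)\ge1$. By Sto\"ilow's theorem, $h=\psi^d$ near $0$, where $\psi$ is an orientation preserving homeomorphism fixing $0$. The image of the circle under $\psi$ is a positively oriented Jordan curve around $0$. Locally it is the image of our curve under a conformal branch of the $d$-th root, so it is piecewise regular and has the same corner angles. By Hopf's theorem its tangent rotates by $2\pi$. Taking the $d$-th power multiplies the tangent by $d\,\psi^{d-1}$, which adds $2\pi(d-1)$.
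\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Suppose that $\det df$ has constant sign. By Lemmas \ref{LemTrans} and \ref{LemRot}, the rotation number of an edge $(a,L,T)$ is well defined and equals $\pm\ind(f,a)$.

If $f$ is locally injective, then its index is constant on $U$ and equals $\pm1$. This gives both conditions.

Conversely, assume both conditions, with $\det df>0$, say. Suppose that $Z(f)\ne\emptyset$, and restrict to a ball around one of its points. By Lemma \ref{LemPure}, $\dim Z(f)\ge n-2$. Apply Lemma \ref{LemWhitney}(c) at a generic point $a$ of $Z(f)$, and shrink $L$ to codimension two if necessary. We obtain an edge at $a$. Hence $|\ind(f,a)|=1$, which contradicts Lemma \ref{LemIndex}(b). The last assertion is Lemma \ref{LemLift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
The implication (i)$\Rightarrow$(ii) follows from Lemma \ref{LemLift}.

Assume (ii). Let $f$ be definable on a ball $U$, with $\cD(f)$ contained in a compact set $K\subset O$. Put $\delta=\nu(K)>0$. By \eqref{speed}, $f$ is Lipschitz and has discrete fibres. By Lemma \ref{LemLift} it is enough to show that $Z(f)=\emptyset$.

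We first show that $\det df$ has constant sign. Let $U_\pm$ be the closure in $U$ of $\{x\in R(f):\pm\det df(x)>0\}$. These two sets cover $U$. If both are nonempty, then $U_+\cap U_-$ disconnects $U$, so it has dimension $n-1$. At a generic point of it, all limits of $df$ agree on a hyperplane, by Lemma \ref{LemWhitney}(c). Two of these limits have determinants of opposite signs. Gluing them along the hyperplane gives a fan which maps both half-spaces onto the same half-space. This contradicts (ii).

Now suppose that $Z(f)\ne\emptyset$. By Lemmas \ref{LemPure} and \ref{LemWhitney}(c), there are a point $a\in Z(f)$, a subspace $L$ of codimension two and a linear mapping $T$ such that $df(x)|_L\to T$ as $x\to a$. By Lemma \ref{LemIndex}(b), $|\ind(f,a)|\ge2$. Put
$$F(v)=\lim_{t\to0^+}\frac{f(a+tv)-f(a)}t=\lim_{t\to0^+}\frac{d}{dt}f(a+tv).$$
Both limits exist by monotonicity. The first is locally uniform in $v$, since $f$ is Lipschitz. The mapping $F$ is definable, Lipschitz and positively homogeneous, and $|F(v)|\ge\delta|v|$ by \eqref{speed}. Therefore $\ind(F,0)=\ind(f,a)$.

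By Lemma \ref{LemConv}, $dF(v)=\lim_{t\to0}df(a+tv)$ for generic $v$. So $\cD(F)\subset K$ and $dF|_L=T$. It follows that $F(v+\ell)=F(v)+T\ell$ for $\ell\in L$. Thus $dF$ depends only on the direction of the projection of $v$ to $L^\perp$. As a function of this direction it is continuous outside a finite set, and has one-sided limits in $K$.

Given $\eta>0$, subdivide $L^\perp$ by unit vectors $e_j$, including the exceptional directions, into acute sectors $\sigma_j$ inside each of which $dF$ oscillates by less than $\eta$. Let $P$ be the fan which equals $F$ on the half-spaces $L+\RR_{\ge0}e_j$ and is linear, with matrix $P_j$, on each $L+\sigma_j$. Let $A_j\in K$ be the limit of $dF$ at $e_j$ from inside $\sigma_j$.

By Euler's identity $F(v)=dF(v)v$, the matrices $P_j$ and $A_j$ agree on $L$ and on $e_j$. Integrating $dF$ along the chord $[e_j,e_{j+1}]$ gives
$$|(P_j-A_j)(e_{j+1}-e_j)|\le\eta\,|e_{j+1}-e_j| .$$
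Since the sector is acute, $\|P_j-A_j\|\le2\eta$. Euler's identity then gives $|P(v)-F(v)|\le3\eta|v|$. For small $\eta$ the matrices $P_j$ lie in $O$ and $\ind(P,0)=\ind(F,0)\ne\pm1$. So $P$ is not injective, contrary to (ii).
\end{proof}

\section{Remarks on convex domains}\label{S:Convex}

The second half of the next proof follows an argument of V\"ais\"al\"a on limits of homeomorphisms, given in \cite{KO}.

\begin{proof}[Proof of Theorem \ref{THM4}]
Only the sufficiency needs proof. Fix $A_0\in\ri(\co(f))$ and put $f_t(x)=(1-t)f(x)+tA_0x$ for $0<t<1$. We first show that $f_t$ is injective.

Let $x\ne x'$ and $v=x'-x$, and let $Q$ be the closure of $\co(f)v$. Linear mappings commute with the relative interior of convex sets, and taking the closure does not change it \cite[Theorems 6.6 and 6.3]{Rock}. So $\ri Q=(\ri\co(f))v$. This set contains $A_0v$ and does not contain $0$. The closed convex set $Q_t=(1-t)Q+tA_0v$ lies in $\ri Q$ by \cite[Theorem 6.1]{Rock}. Hence there is a linear form which is positive on $Q_t$. By Lemma \ref{LemTang}, the derivative of $s\mapsto f_t(x+sv)$ lies in $Q_t$ for all but finitely many $s\in[0,1]$. Therefore $f_t(x)\ne f_t(x')$.

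Now suppose that $f$ has discrete fibres and $f(x)=f(x')$ with $x\ne x'$. Take a ball $W$ centred at $x$ whose closure meets this fibre only at $x$. Take an open ball $Y$ centred at $f(x)$ whose closure misses $f(\partial W)$. For small $t$, the ball $Y$ misses $f_t(\partial W)$ and contains $f_t(x)$ and $f_t(x')$. The set $f_t(W)\cap Y$ is nonempty, closed in $Y$, and open by invariance of domain. So it equals $Y$ and contains $f_t(x')$. This contradicts the injectivity of $f_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropHull}]
There are $v\ne0$, matrices $A_1,\dots,A_k\in O$ and weights $\lambda_i\ge0$ with sum $1$ such that $\sum\lambda_iA_iv=0$. After inserting further matrices with weight zero, we may assume that $A_{i+1}-A_i=b_i\xi_i^{\,t}$ for vectors $b_i$ and $\xi_i\ne0$.

Perturb $v$ and the weights so that all $\lambda_i>0$ and $\langle\xi_i,v\rangle\ne0$. We restore the relation $\sum\lambda_iA_iv=0$ by adding the same small matrix to every $A_i$. Changing the signs of $b_i$ and $\xi_i$, we may assume that $\langle\xi_i,v\rangle>0$. Put $t_i=\lambda_1+\dots+\lambda_i$ and
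$$f(x)=A_1x+\sum_{i=1}^{k-1}\max\{0,\langle\xi_i,x-t_iv\rangle\}\,b_i .$$
The hyperplanes $\langle\xi_i,x-t_iv\rangle=0$ cut a thin convex neighbourhood of $[0,v]$ into $k$ consecutive pieces. On these pieces $f$ has the matrices $A_1,\dots,A_k$. Finally, $f(v)-f(0)=\sum\lambda_iA_iv=0$.
\end{proof}

\end{document}
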